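# The waiting time phenomenon for the thin-film equation beyond the critical growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A droplet that evolves by $\partial_tu+\partial_x(u^n\partial_{xxx}u)=0$ is known to wait before it spreads if it grows at most like $x^{4/n}$ at its edge. Blowey, King and Langdon predicted by formal asymptotics that for $n<2$ the edge also stays at rest for the steeper power laws $x^\beta$ with $\max\{2,3/n\}<\beta<4/n$. We prove this for $1\le n<2$. For every $\beta$ in the predicted range, we construct a self-similar solution whose contact line does not move. We then show that each droplet which agrees with $x^\beta$ to sufficiently high order has a strong solution with a positive waiting time. If $\beta$ is close to $4/n$, then all strong solutions wait. The proof combines a continuation argument for the self-similar profile with a barrier method that replaces the comparison principle.

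## 1. Introduction

### 1.1. The evolution equation and waiting times

We study the thin-film equation with zero contact angle in the regime of strong slippage,
$$\partial_tu+\partial_x(u^n\partial_{xxx}u)=0,\qquad 1\le n<2. \tag{1}$$
Non-negative solutions exist [1, 3], and their support spreads with finite speed [2]. Let $x=0$ be the left edge of the support of the initial datum $u_0$. A *waiting time* occurs if the support does not move past this point for a positive time.

Scaling singles out the growth $u_0\sim x^{4/n}$. Dal Passo, Giacomelli and Grün [7] proved that data which are at least this flat have a waiting time. De Nitti and Fischer [8] showed that
$$\limsup_{r\downarrow0}\ r^{-1-4/n}\int_0^ru_0\,dx<\infty \tag{2}$$
suffices for $1<n<3$, and that (2) is also necessary for $2<n<3$.

For $n<2$, the behaviour of steeper data has remained open. Blowey, King and Langdon [5] studied $u_0\sim x^\beta$ by formal asymptotics and numerics. They predicted that the edge advances for $\beta<2$, recedes for $2<\beta<3/n$, and stays at rest for
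$$\beta_*:=\max\{2,3/n\}<\beta<4/n.$$
On the other hand, Fischer [9] constructed data below the steady state $x_+^2$ whose edge advances at once. Such data may even be only slightly steeper than $x^{4/n}$, see [8]. A proof of the prediction must therefore use more than the size of $u_0$. The question came up again in the work of Fischer and Matthes [10]. Their Lagrangian scheme for $n=1$ shows a clear waiting time at $\beta=3.5$, which none of the known criteria explains.

### 1.2. Self-similar picture

Throughout, $2<\beta<4/n$, and we write
$$p:=4/n,\qquad \varepsilon:=4-n\beta\in(0,2),\qquad \gamma:=\beta+1.$$
The scaling of (1) suggests that a solution with datum $x_+^\beta$ has the form
$$U(x,t)=(\varepsilon t)^{\beta/\varepsilon}f(\eta),\qquad \eta=x\,(\varepsilon t)^{-1/\varepsilon}. \tag{3}$$
In the mechanism proposed in [5], the fluid near the edge flows towards the bulk, and the profile flattens instantly from $x^\beta$ to $x^{4/n}$. Accordingly, $U$ should be comparable to
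$$\bar U(x,t):=x^{p}\,(t+x^\varepsilon)^{-1/n}. \tag{4}$$
This function sits exactly at the critical growth, with a coefficient that blows up as $t\downarrow0$. For that reason, (2) cannot be applied from a positive time onwards to reach a conclusion at $t=0$.

### 1.3. Strong solutions

Let $\Omega$ be a bounded open interval that contains the support of $u_0\in H^1(\mathbb R)$, $u_0\ge0$. By [2], the choice of $\Omega$ plays no role for short times. A continuous function $u\ge0$ on $\bar\Omega\times[0,\infty)$ with $u(\cdot,0)=u_0$ is called a *strong solution* if the following holds.

(a) $u\in L^\infty(0,\infty;H^1)\cap L^2_{\rm loc}([0,\infty);H^2)$. Moreover, $u$ is smooth on $P=\{u>0,\,t>0\}$, and $u^{n/2}u_{xxx}\in L^2(P)$.

(b) With $J:=\mathbf 1_Pu^nu_{xxx}$, one has $\int u\psi\,\big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\int J\psi_x$ for all $\psi\in H^1(\Omega)$.

(c) For each $t>0$ and each smooth $\phi\ge0$ such that $\phi_x$ is supported in $\{u>0\}\cap(\Omega\times[0,t])$,
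$$\frac12\int\phi u_x^2\,\Big|_0^t+\int_0^t\!\!\int\mathbf 1_P\,\phi u^nu_{xxx}^2\le\int_0^t\!\!\int\Big(\frac12\phi_tu_x^2-J\,(2\phi_xu_{xx}+\phi_{xx}u_x)\Big). \tag{5}$$

The $H^2$ regularity encodes the zero contact angle.

In [1, 3], a function with (a) and (b) is obtained as the locally uniform limit of positive classical solutions $u_j$ of regularized problems, whose data converge in $H^1$. The convergence is smooth on $P$, and the fluxes converge weakly in $L^2$. The energy, the dissipation, the $L^2H^2$ norm and a Hölder norm of $u_j$ are bounded in terms of $n$, $\Omega$ and $\|u_0\|_{H^1}$.

These solutions also satisfy (c). Indeed, the $u_j$ satisfy the analogue of (5) with equality, and the left-hand side is lower semicontinuous. By interpolation, $\partial_xu_j$ converges strongly in $L^2$. So does $\partial_{xx}u_j$ on the support of $\phi_x$, where $u_j$ is bounded in $L^2H^3$. For the same reasons, if a sequence of data converges in $H^1$, then a subsequence of the solutions so constructed converges locally uniformly to a strong solution.

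### 1.4. Results

Our first result provides the self-similar solution.

**Theorem 1.** *Let $1\le n<2$ and $2<\beta<4/n$. There is a non-decreasing $f\in C^1(\mathbb R)$, vanishing on $(-\infty,0]$, such that (3) is a weak solution of (1) with initial datum $x_+^\beta$. In particular, its contact line does not advance.*

*If $\beta>\beta_*$, then the contact line stays at $x=0$, and there is $C_0\ge1$ such that for all $x>0$ and $t\ge0$,*
$$C_0^{-1}\bar U\le U\le C_0\bar U,\qquad x|U_x|\le C_0\bar U,\qquad x^5\int_{x/2}^{2x}U_{xxx}^2\le C_0\,\bar U(x,t)^2. \tag{6}$$
*The constant $C_0$ remains bounded as $\beta\uparrow4/n$.*

We now turn to droplets. Let $u_0\in H^1(\mathbb R)$ be non-negative with compact support, and suppose that
$$u_0=0\ \text{ on }(-\infty,0],\qquad u_0'(x)=\beta x^{\beta-1}+O(x^{\beta-1+\delta})\ \text{ as }x\downarrow0. \tag{7}$$
No further assumption is made away from the edge. A prefactor $A>0$ can be included by passing to $Au(x,A^nt)$. We say that $u$ *waits* if there are $x_1,T>0$ such that for all $t\in[0,T]$,
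$$u(x,t)=0\ \text{ for }x\le0,\qquad \tfrac12U(x,t)\le u(x,t)\le\tfrac32U(x,t)\ \text{ for }0<x\le x_1. \tag{8}$$
The edge of the support then moves neither forwards nor backwards.

**Theorem 2.** *Let $1\le n<2$ and $\beta_*<\beta<4/n$. There is $\delta>0$ such that every datum with (7) has a strong solution that waits.*

**Theorem 3.** *Let $1\le n<2$. There are $\beta_n\in(\beta_*,4/n)$ and $\Lambda>0$, depending only on $n$, such that the following is true. If $\beta_n<\beta<4/n$ and (7) holds with $\delta=\Lambda(4-n\beta)$, then **every** strong solution waits.*

For $n=1$, Theorem 2 covers all $\beta\in(3,4)$, and in particular every droplet that equals $Ax^{3.5}$ near its edge. The data $C_q\cos^q(\pi x)$ of [10] satisfy (7) with $\delta=2$ at their left edge. By Theorem 3, all their strong solutions wait if $q<4$ is close to $4$. At the endpoint $\beta=\beta_*$, the explicit solutions $x_+^2$ and $(x-ct)_+^{3/n}$ no longer flatten to $x^{4/n}$.

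To our knowledge, these are the first proofs of a waiting time for any exponent in $(\beta_*,4/n)$. Three limitations should be noted.

- The numbers $\delta$ and $\beta_n$ are not explicit, so the particular datum $\cos^{3.5}(\pi x)$ is not known to be covered.
- For $\beta\le\beta_n$, we obtain one waiting solution and do not exclude other strong solutions.
- For $2<\beta\le3/n$, we treat only the self-similar solution, and we do not prove that it recedes.

Self-similar solutions of other types were constructed in [4, 6]. Uniqueness for solutions with a prescribed structure at the contact points is studied in [12]; Theorem 3 assumes no such structure. Our use of Stampacchia's iteration follows [7, 10], and the estimate of time increments in Section 4.2 is a local form of an argument from [3].

## 2. Preliminaries on the profile equation

### 2.1. Variables

For a function $f\ge0$ on $[0,\infty)$, put $M(\eta):=\int_0^\eta f$ and $N:=\eta f-\gamma M$. Inserting (3) into (1) and integrating once gives
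$$f^nf'''=N. \tag{9}$$
We note that
$$N'=\eta f'-\beta f,\qquad N''=\eta f''-(\beta-1)f',\qquad N'''=\eta f'''-(\beta-2)f''. \tag{10}$$
Equation (9) is invariant under $f\mapsto\lambda^{-p}f(\lambda\,\cdot)$, which we call *rescaling*. We also use the following functions of $s=\log\eta$:
$$\mu:=\eta^{-\gamma}M,\qquad m:=\eta^{-p-1}M=e^{-\varepsilon s/n}\mu,\qquad \Gamma:=\eta^4f^{-n}.$$
Primes on $\mu$ and $m$ denote derivatives in $s$. Rescaling shifts $m$ in $s$. We have $N=\eta^\gamma\mu'$ and $f=\eta^\beta(\mu'+\gamma\mu)$, so (9) becomes
$$\mu''''+a_3\mu'''+a_2\mu''+a_1\mu'+a_0\mu=\Gamma\mu',\qquad \Gamma=e^{\varepsilon s}(\mu'+\gamma\mu)^{-n}. \tag{11}$$
The left-hand side is $\prod_{k=0}^3(\partial_s+\gamma-k)\mu$. In particular, $a_0=\gamma\beta(\beta-1)(\beta-2)>0$.

### 2.2. Admissible functions

The self-similar form of the energy identity is
$$\mathcal B:=Nf''+\beta ff'-\tfrac12\eta f'^2,\qquad \mathcal B'=Nf'''+(\beta-\tfrac12)f'^2. \tag{12}$$
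We call $f$ *admissible* on $[0,b]$ if it is non-decreasing, $f(0)=0$, $f\in H^1(0,b)\cap W^{2,\infty}_{\rm loc}(\{f>0\})$, and
$$\int_0^\eta\Big(N^2f^{-n}+(\beta-\tfrac12)f'^2\Big)\le\mathcal B(\eta)\qquad\text{for a.e. }\eta\in\{f>0\}. \tag{13}$$
The integrand is read as zero where $f=0$. Admissibility is invariant under rescaling. By monotonicity,
$$M(\eta)\le\eta f(\eta)\le M(2\eta),\qquad |N|\le\beta\eta f. \tag{14}$$

A *profile* is a function $f\not\equiv0$ that is admissible on every interval $[0,b]$ and solves (9) on $\{f>0\}=(\eta_0,\infty)$. A profile has $f'>0$ on $(\eta_0,\infty)$. Indeed, at a zero of $f'\ge0$ we would have $f''=0$ and thus $\mathcal B=0$, contradicting (13).

### 2.3. An interpolation inequality

For a smooth, compactly supported $\zeta\ge0$ and any $\sigma>0$,
$$\int\big(\zeta^4v''^2+\zeta^2v'^2\big)\le\sigma\int\zeta^6v'''^2+C(\sigma,\zeta)\int_{\operatorname{supp}\zeta}v^2. \tag{15}$$
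The proof is recalled in the appendix. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

## 3. The self-similar solution

In this section, we prove Theorem 1. The constants in Lemmas 4, 5 and 8 depend only on $n$.

### 3.1. The dissipation estimate

**Lemma 4.** *If $f$ is admissible on $[0,r+d]$ and $0<d\le r$, then*
$$\int_0^r\big(N^2f^{-n}+f'^2\big)\le Crd^{-2}f(r+d)^2. \tag{16}$$

*Proof.* We may assume that $f(r)>0$. Choose $\psi\in C_c^\infty(r,r+d)$ with $\int\psi=1$, $0\le\psi\le C/d$ and $|\psi'|\le C/d^2$. We have $\mathcal B=(Nf')'+2\beta ff'-\frac32\eta f'^2$. Using $f'\ge0$ and (14), we get
$$\int\psi\mathcal B\le\int\big(|\psi'||N|+2\beta\psi f\big)f'\le Crd^{-2}f(r+d)^2.$$
Now apply (13). ∎

This gives a *compactness property*. Let $f_j$ be admissible on intervals that exhaust $[0,\infty)$, and locally uniformly bounded. Suppose that $f_j$ solves (9) where $f_j>\sigma_j$, with $\sigma_j\to0$. By (16), a subsequence converges locally uniformly on $[0,\infty)$ to some $f$. By (9), it converges in $C^3_{\rm loc}(\{f>0\})$. Inequality (13) passes to the limit by lower semicontinuity. Hence $f$ is either zero or a profile.

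### 3.2. The Stampacchia iteration

**Lemma 5.** *There is $m_0>0$ such that the following holds. If $f$ is admissible on $[0,e^{s+2}]$ and $m(s+2)\le m_0$, then with $\eta=e^s$,*
$$\sup_{[0,3\eta/2]}|N|\le Cm(s)^{n/4}M(\eta).\qquad\text{In particular,}\quad|\mu'(s)|\le Cm(s)^{n/4}\mu(s). \tag{17}$$

*Proof.* Rescale to $\eta=1$. Then $f(3)\le Cm_0$ by (14). Let $1\le r<r+d\le3$ with $d\le1$. By (16),
$$\|N\|_{L^2(0,r)}\le Cd^{-1}f(r+d)^{1+n/2},\qquad \|N'\|_{L^2(0,r)}\le Cd^{-1}f(r+d).$$
Since $N(0)=0$, it follows that
$$\sup_{[0,r]}|N|\le Cd^{-1}f(r+d)^{1+n/4}. \tag{18}$$
Integrating $\mu'=\eta^{-\gamma}N$ and using $\eta f=N+\gamma M$, we obtain
$$f(r)\le CM(1)+Cd^{-1}f(r+d)^{1+n/4}.$$
Thus $y_j:=f(2+2^{-j})$ satisfies $y_{j+1}\le CM(1)+C2^jy_j^{1+n/4}$.

If the first term is the larger one for some $j$, then $f(2)\le2CM(1)$. Otherwise $y_{j+1}\le2C\,2^jy_j^{1+n/4}$ for all $j$. For small $m_0$ this forces $y_j\to0$ (see the appendix), so that $f(2)=0$. In both cases $f(2)\le CM(1)$, and (18) with $r=\frac32$, $d=\frac12$ gives (17). ∎

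We have $m'=(\mu'/\mu-\varepsilon/n)\,m$ and $m(s)\le Cm(s+2)$. Hence there is $m_1\le m_0$, depending on $\varepsilon$, such that
$$m(s+2)\le m_1\quad\Longrightarrow\quad m'(s)\le-\frac{\varepsilon}{2n}\,m(s). \tag{19}$$

### 3.3. Construction of the profile

For $A>0$ and $\lambda>0$, consider (11) on $[-\lambda,0]$ with
$$\mu'(-\lambda)=\mu''(-\lambda)=\mu'(0)=0,\qquad\mu(0)=A/\gamma,\qquad\mu>0,\qquad\mu'+\gamma\mu>0. \tag{20}$$
We extend $\mu$ as a constant to $s<-\lambda$. The associated $f\in C^1[0,1]$ is a multiple of $\eta^\beta$ on $[0,e^{-\lambda}]$, where $N=0$. It solves (9) on $[e^{-\lambda},1]$, and $f(1)=A$, $N(1)=0$.

**Lemma 6.** *Each such $f$ is admissible and satisfies $|N|\le CA^{1+n/4}$. Moreover,*
$$N,\ N'\text{ and }N''\text{ are nowhere simultaneously negative.} \tag{21}$$
*For all $A,\sigma>0$, there are $\lambda>0$ and a solution with $f(e^{-\lambda})\le\sigma$.*

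*Proof.* **Energy.** The function $\mathcal B$ is continuous and vanishes at $0$, and $Nf'''=N^2f^{-n}$ on both subintervals. So (13) holds with equality. Since $\mathcal B(1)\le\beta^2A^2/2$,
$$\int_0^1\big(N^2f^{-n}+f'^2\big)\le CA^2. \tag{22}$$

**Signs.** We claim that $N$, $N'$ and $f''$ are nowhere simultaneously negative. As long as they are, $N$ and $f''$ decrease. At a first zero of $N'$, we would have $f'>0$ and hence $N''<0$ by (10), which is impossible. So the three signs would persist up to $\eta=1$, contradicting $N(1)=0$.

At a first zero of $f'$ in $(0,1]$, we would have $f''\le0$ and $Nf''=\mathcal B>0$. This gives $N<0$, $f''<0$ and $N'=-\beta f<0$, which has just been excluded. Hence $f$ is increasing and admissible. The bound on $N$ now follows from (22) in the same way as (18).

Suppose that $N,N',N''<0$ at some point. As long as this holds, $f''\ge0$ by the claim, and so $N'''<0$ by (10). Again the signs persist up to $\eta=1$. This contradiction proves (21).

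**Continuation.** Write $s=-\lambda(1-y)$ and $v(y)=\mu'(s)$ for $y\in[0,1]$, so that $\mu=A/\gamma-\lambda\int_y^1v$. The problem becomes
$$v_{yyy}=-\lambda a_3v_{yy}-\lambda^2a_2v_y+\lambda^3\big((\Gamma-a_1)v-a_0\mu\big),\qquad v(0)=v_y(0)=v(1)=0.$$
This is a fixed point equation $v=\mathcal T(\lambda,v)$ on the relatively open set $\mathcal O\subset[0,\infty)\times C^2[0,1]$ where $\mu>0$ and $v+\gamma\mu>0$. The map $\mathcal T$ is continuous and locally compact, and $\mathcal T(0,\cdot)=0$.

The set of solutions in $\mathcal O$ is not compact. Otherwise, the Leray–Schauder degree [11] on a small neighbourhood of this set would be independent of $\lambda$. But it equals $1$ at $\lambda=0$ and $0$ for large $\lambda$.

Now suppose that all solutions with $\lambda>0$ have $f(e^{-\lambda})>\sigma$. By (22), $f\le CA\sqrt\eta$, so $\lambda$ is bounded. Since $\sigma\le f\le A$ on $[e^{-\lambda},1]$, the functions $v$, $\mu$ and $\Gamma$ are bounded, while $\mu$ and $v+\gamma\mu$ are bounded away from zero. By the equation and interpolation, $v$ is bounded in $C^3$. So the set of solutions is compact, a contradiction. ∎

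**Passage to the limit.** Apply Lemma 6 with $A\to0$ and $\sigma=A^{1+8/\varepsilon}$. The bound on $N$ shows that $m\asymp A$ on $[-2,0]$. Also, $m\to\infty$ as $s\to-\infty$. Let $-S$ be the largest point at which $m=m_1$.

Since $m_1\le e^{(p+1)S}A$, we have $S\to\infty$. By (19) on $[-S,-2]$, we have $cA\le e^{-\varepsilon S/(2n)}$, that is, $e^{pS}\le CA^{-8/\varepsilon}$. Therefore the rescaled functions $e^{pS}f(e^{-S}\,\cdot)$ solve (9) wherever they exceed $CA$. They satisfy $m(0)=m_1$ and $m\le m_1$ on $[0,S]$.

By compactness, we obtain a profile $f$ that satisfies (21), with $m(0)=m_1$ and $m\le m_1$ on $[0,\infty)$. By (19), $m$ decays exponentially. By (17), $\mu'/\mu$ then tends to zero and is integrable, so $\mu$ has a positive limit. After one more rescaling,
$$f(\eta)/\eta^\beta\to1\quad\text{and}\quad\mu\to1/\gamma\qquad\text{as }\eta\to\infty. \tag{23}$$

**Upper bound.** We claim that
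$$F:=f/\eta^p\quad\text{is bounded on }(0,\infty). \tag{24}$$
If not, there are $\eta_j\to0$ with $F(\eta_j)=\max_{[\eta_j,\infty)}F\to\infty$. The functions $f_j:=f(\eta_j\,\cdot)/f(\eta_j)$ satisfy
$$f_j\le\max\{1,\eta^p\},\qquad f_j^nf_j'''=F(\eta_j)^{-n}N_j,\qquad\int_0^rf_j'^2\le Cr^{-1}f_j(2r)^2,$$
where the last bound comes from (16). A subsequence converges locally uniformly on $[0,\infty)$ to a non-decreasing $f_\infty$ with $f_\infty(0)=0$ and $f_\infty(1)=1$. On $\{f_\infty>0\}$, the convergence is in $C^3_{\rm loc}$, and $f_\infty'''=0$.

On that set, $f_\infty$ is thus a polynomial of degree $1$ or $2$ with positive leading coefficient. Since $\gamma>3$, the associated $N_\infty$ is a polynomial of degree $2$ or $3$ with negative leading coefficient. So $N_\infty,N_\infty',N_\infty''<0$ for large $\eta$. This contradicts (21) and proves (24).

### 3.4. Receding contact lines

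The next lemma is the source of the threshold $\beta_*$.

**Lemma 7.** *If a profile has $\eta_0>0$, then $f'(\eta_0+)=0$ and $\beta\le3/n$.*

*Proof.* **Step 1: behaviour at $\eta_0$.** Put $\xi:=\eta-\eta_0$ and $V:=N/f=\eta-\gamma M/f$. By monotonicity, $M\le\xi f$, so $V=\eta_0+O(\xi)$. Near $\eta_0$ we thus have $f'''=Vf^{1-n}>0$, and $f''$ is bounded above.

From $\mathcal B\ge0$ we get $\frac12\eta f'^2\le Cf+\beta ff'$, and hence $f'^2\le Cf$. In particular, $f'(\eta_0+)=0$. As $f'>0$, it follows that $f''$ is non-negative and bounded near $\eta_0$. Therefore $f\le C\xi^2$ and $f'''\ge c\xi^{2-2n}$. Since $f'''$ is integrable, $n<3/2$.

Integrating $(f'f'')'\ge cf^{1-n}f'$ gives $f'f''\ge cf^{2-n}$. Multiplying by $f'$ and integrating again, we find
$$f'^3\ge cf^{3-n}\qquad\text{near }\eta_0. \tag{25}$$

**Step 2: comparison with the travelling wave.** Define
$$X:=\frac{ff''}{f'^2},\qquad Y:=\frac{f^2f'''}{f'^3},\qquad X_*:=1-\frac n3\in\Big(\frac12,\frac23\Big],\qquad Y_*:=2X_*^2-X_*.$$
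Here $X_*$ and $Y_*$ are the values for $f=\xi^{3/n}$. A dot denotes the derivative with respect to $\log f$. With $\Delta:=X-X_*$,
$$\dot X=X+Y-2X^2,\qquad\dot Y=-3\Delta Y+V'f^{4-n}f'^{-4}.$$
The equation $\kappa^2-(4X_*-1)\kappa+3Y_*=0$ has discriminant $1+4X_*-8X_*^2\ge\frac19$. Denote its roots by $0<\kappa_-<\kappa$, and note that $\kappa>\frac32-\frac{2n}3>\frac32-n$. For $Z:=Y-Y_*-\kappa\Delta$, we obtain
$$\dot\Delta=-\kappa_-\Delta-2\Delta^2+Z,\qquad\dot Z=-(\kappa+3\Delta)Z-\kappa\Delta^2+V'f^{4-n}f'^{-4}. \tag{26}$$
The weight $\omega:=f^{\kappa+n-3}f'^3$ satisfies $\dot\omega=(\kappa+3\Delta)\omega$. Hence $(\omega Z)'\le f^\kappa V'$, which is a pointwise form of the entropy identities of [1]. By Step 1,
$$\omega Z=f^\kappa V-\kappa f^{\kappa+n-2}f'f''+(\kappa X_*-Y_*)f^{\kappa+n-3}f'^3\longrightarrow0\qquad\text{as }\eta\downarrow\eta_0.$$
Consequently,
$$\omega Z\le\int_{\eta_0}^\eta f^\kappa V'. \tag{27}$$

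**Step 3: from $Z$ to $V'$.** Suppose that $Z\le\kappa_-\sigma$ on an interval $(\eta_0,\eta_1)$, where $0\le\sigma<1$. Then $\Delta\le\sigma$ there. Indeed, (26) gives $\dot\Delta\le-2\Delta^2$ wherever $\Delta>\sigma$. Such a solution would blow up at a finite value of $\log f$ as $\eta$ decreases, whereas $\log f\to-\infty$ as $\eta\downarrow\eta_0$.

Thus $f'f^{-X_*-\sigma}$ is non-increasing. Writing $M=\int f\,df/f'$, we get $Mf'/f^2\le(2-X_*-\sigma)^{-1}$. Therefore
$$V'=\gamma\frac{Mf'}{f^2}-\beta\le\frac{\gamma}{2-X_*-\sigma}-\beta\qquad\text{on }(\eta_0,\eta_1). \tag{28}$$
For $\sigma=0$, the right-hand side equals $(3-n\beta)/(3+n)$.

**Step 4: conclusion.** Assume that $n\beta>3$. An integration by parts, using $V=\eta_0+O(\xi)$, shows that the integral in (27) is $O(\xi f^\kappa)$. With (25), this gives $Z\le C\xi$ near $\eta_0$. So (28) applies near $\eta_0$ with arbitrarily small $\sigma$, and $V'<0$ there.

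On the maximal interval $(\eta_0,\eta_1)$ where $V'<0$, we have $Z\le0$ by (27). So (28) holds there with $\sigma=0$, and $V'\le-c<0$. It follows that $\eta_1=\infty$.

For large $\eta$, we then have $V\le-c\eta$ and $f'''<0$. Hence $f\le C\eta^2$ and $f'''\le-c\eta^{3-2n}$. So $f''\to-\infty$, which contradicts $f'>0$. ∎

### 3.5. Estimates at small amplitude

**Lemma 8.** *After decreasing $m_0$, the following holds for every profile. If $m(s)>0$ and $m(s+2)\le m_0$, then on $I=[s-\frac14,s+\frac14]$,*
$$\mu\asymp\mu(s),\qquad\Gamma\asymp m(s)^{-n},\qquad\|\mu'\|_{C^2(I)}\le Cm(s)^{n/6}\mu(s),\qquad\|\mu''''\|_{L^2(I)}\le C\mu(s). \tag{29}$$

*Proof.* Rescale to $s=0$, and put $G:=m(0)^{-n}$ and $z:=\mu'/\mu(0)$. By (17), $|z|\le CG^{-1/4}$ on $[-\frac13,\frac13]$. This gives the first two claims on that interval. By (11),
$$z'''+a_3z''+a_2z'+a_1z-\Gamma z=O(1).$$
Let $I'\Subset I''$ be intervals between $I$ and $[-\frac13,\frac13]$, and set $\Xi:=\|z\|_{L^2(I'')}+1/G$. The equation and interpolation give
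$$\|z\|_{H^3(I'')}\le CG\,\Xi,\qquad\|z\|_{H^1(I'')}^2\le CG^{2/3}\Xi^2.$$
Multiply the equation by $\zeta z$, where $\zeta$ is a cut-off in $I''$ that equals $1$ on $I'$. Integration by parts yields
$$G\int\zeta z^2\le C\|z\|_{H^1(I'')}^2+C/G.$$
Hence $\|z\|_{L^2(I')}\le CG^{-1/6}\Xi+C/G$.

Six applications on nested intervals give $\|z\|_{L^2(I)}\le C/G$, and therefore $\|z\|_{H^3(I)}\le C$. Finally, $\|z\|_{C^2}\le C\|z\|_{L^2}^{1/6}\|z\|_{H^3}^{5/6}\le CG^{-1/6}$. ∎

### 3.6. End of the proof of Theorem 1

Let $f$ be the profile from Section 3.3, extended by zero to $\eta<0$.

**Regularity.** If $\eta_0>0$, then $f\in C^1(\mathbb R)$ by Lemma 7. If $\eta_0=0$, we use
$$\int\psi f''^2=\tfrac12\int\psi''f'^2-\int\psi f'f''',\qquad|f'f'''|\le\beta\eta f^{1-n}f',$$
with a cut-off $\psi$ at scale $\eta$. By (16), (24) and $n<2$, this gives $\int_\eta^{2\eta}f''^2\le C\eta^{2p-3}$. Hence $f'\le C\eta^{p-1}$, and again $f\in C^1(\mathbb R)$.

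The flux of $U$ is a multiple of $N(\eta)$, which is continuous and vanishes where $f=0$. So $U$ is a weak solution. By (23), $U(\cdot,t)\to x_+^\beta$ locally uniformly as $t\downarrow0$.

**Lower bound.** From now on, let $\beta>\beta_*$. By Lemma 7, $\eta_0=0$. We claim that $\liminf_{s\to-\infty}m(s)>0$.

If not, there are $s_j\to-\infty$ with $m(s_j)=\min_{[s_j,0]}m\to0$. Then $m'(s_j)\ge0$, so $m(s_j+2)>m_1$ by (19). Rescale so that $s_j$ is shifted to $0$. By (24) and compactness, we obtain a profile with $M(1)=0$. This contradicts Lemma 7.

**Proof of (6).** Since $U^n=x^4/(\varepsilon t\,\Gamma)$ and $x^\varepsilon=\varepsilon t\eta^\varepsilon$, it suffices to show that
$$\Gamma\asymp\eta^\varepsilon+1/\varepsilon,\qquad\eta f'\le Cf,\qquad\eta^5\int_{\eta/2}^{2\eta}f'''^2\le Cf(\eta)^2. \tag{30}$$
For fixed $\beta$, the first estimate follows from (14), (23), (24) and the lower bound on $m$. For large $\eta$, the other two follow from Lemma 8. For bounded $\eta$, they follow from $|f'''|\le\beta\Gamma f\eta^{-3}$ and interpolation.

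**Uniformity as $\beta\uparrow p$.** Let $\beta\ge(\beta_*+p)/2$, so that $a_0\ge c(n)>0$. All constants in this paragraph depend only on $n$. Suppose that $m\le\bar m\le m_0$ on a half-line $[s_0,\infty)$, and put $y:=m^{-n}$. By (11) and (29),
$$y\,\frac{\mu'}\mu=\Big(\gamma+\frac{\mu'}\mu\Big)^n\,\frac{\Gamma\mu'}{\mu}=\gamma^n\Big(a_0+\Big(\frac{\mu'''}\mu\Big)'\Big)+R,$$
where the $L^1$ norm of $R$ on each unit subinterval is at most $C\bar m^{n/6}$. Since $y'=\varepsilon y-ny\mu'/\mu$, the function $\tilde y:=y+n\gamma^n\mu'''/\mu$ satisfies
$$\tilde y'=\varepsilon\tilde y-n\gamma^na_0+\tilde R,$$
with the same bound on $\tilde R$. By (23), $e^{-\varepsilon s}\tilde y\to\gamma^n$. Integrating from infinity, we find
$$m(s)^{-n}=\gamma^n\Big(e^{\varepsilon s}+\frac{na_0+O(\bar m^{n/6})}{\varepsilon}\Big)\qquad\text{for }s\ge s_0. \tag{31}$$
Fix $\bar m=\bar m(n)$ so that the error term is at most $na_0/2$. Then (31) gives $m\le C\varepsilon^{1/n}$, which is less than $\bar m$ for small $\varepsilon$. By continuity, $m<\bar m$ and (31) hold on all of $\mathbb R$. Lemma 8 now yields (30) with constants that depend only on $n$. ∎

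## 4. Droplets

In this section, we prove Theorems 2 and 3. Let $\beta>\beta_*$. Constants $C$ depend only on $n$ and $C_0$.

We fix a time shift $\vartheta\in[0,\frac12]$. In Sections 4.1 and 4.2, $U$ and $\bar U$ are evaluated at time $t+\vartheta$, and we write
$$\rho(x,t):=(t+\vartheta+x^\varepsilon)^{-1},\qquad\text{so that}\qquad\bar U^n=x^4\rho.$$
For a strong solution $u$, put $w:=u-U$ and $w_0:=w(\cdot,0)$.

### 4.1. The dissipation estimate

**Lemma 9.** *Let $I=[R/2,2R]\subset\Omega$ and $I'=[3R/4,5R/4]$. If $|w|\le U/2$ on $I\times[0,t]$, then*
$$\sup_{I'}w(\cdot,t)^2+R\int_{I'}w_x(\cdot,t)^2\le C\int_I\Big(\frac{w_0^2}R+Rw_{0,x}^2\Big)+C\int_0^t\rho(R,s)\sup_Iw(\cdot,s)^2\,ds. \tag{32}$$

*Proof.* On $I\times[0,t]$, we have $w\in L^2H^3$ and $w_t\in L^2H^{-1}$. This justifies the following computation down to time $0$.

The difference of the fluxes is $u^nw_{xxx}+(u^n-U^n)U_{xxx}$. In the variable $y=x/R$, and with $\rho=\rho(R,\cdot)$, we thus have
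$$w_t+\rho\,(\mathfrak a\,w_{yyy}+\mathfrak b\,w)_y=0,$$
where $\mathfrak a\asymp1$ and $\|\mathfrak b\|_{L^2(1/2,2)}\le C$ by (6). Let $\zeta$ be a cut-off in $(\frac12,2)$ that equals $1$ on $[\frac34,\frac54]$. By Young's inequality and (15),
$$\frac{d}{dt}\,\frac12\int\zeta^6w_y^2=-\rho\int(\zeta^6w_y)_{yy}(\mathfrak aw_{yyy}+\mathfrak bw)\le-c\rho\int\zeta^6w_{yyy}^2+C\rho\sup_Iw^2.$$
Let $\psi\in C_c^\infty(\frac34,\frac54)$ have integral $1$. Then
$$\frac d{dt}\Big(\int\psi w\Big)^2=2\rho\int\psi w\int\psi_y(\mathfrak aw_{yyy}+\mathfrak bw)\le c\rho\int\zeta^6w_{yyy}^2+C\rho\sup_Iw^2.$$
Add the two inequalities, integrate in time, and use Poincaré's inequality. ∎

### 4.2. The barrier argument

By (32), a function that grows in time much faster than the rate $\rho$ acts as a barrier for $|w|$. Next to the edge, $u$ might vanish and (32) is not available. We confine that region to $\{x<L(t)\}$ and show that $L$ grows at most like a fixed power of time.

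For $K\ge2$, put
$$\nu:=16^{-K}/K,\qquad W_0(x,t):=x^p\big((t+\vartheta)^K+(\nu x^\varepsilon)^K\big).$$

**Proposition 10.** *There is $K\ge10C_0$, depending only on $n$ and $C_0$, with the following property. Assume that $\vartheta>0$ or $K\varepsilon<1$. Let $x_1,T\in(0,\frac12]$ with $[0,2x_1]\subset\Omega$. Suppose that $u(x,0)=0$ for $x\le0$, and that*
$$|w_{0,x}|\le\nu x^{p-1}(\nu x^\varepsilon)^K\ \text{ on }(0,2x_1),\qquad|w|\le K^{-1/2}W_0\ \text{ on }[x_1,2x_1]\times[0,T]. \tag{33}$$
*Then, for all $t\le T$, we have $u=0$ for $x\le0$ and $|w|\le U/2$ for $0<x\le2x_1$.*

*Proof.* **Preparation.** The constants $C$ below do not depend on $K$. For small $L_0>0$, define
$$\tau(t):=t+\vartheta+L_0^\varepsilon,\qquad L(t):=L_0\Big(\frac{\tau(t)}{\tau(0)}\Big)^K,\qquad g(t):=\bar U(L(t),t),\qquad E:=\frac{g^2}L.$$
Since $\vartheta>0$ or $K\varepsilon<1$,
$$L(T)\to0\qquad\text{as }L_0\to0. \tag{34}$$
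So we may assume that $8L(T)\le x_1$.

For $x\ge L_0$, we have $\rho\le1/\tau$. Moreover, $\beta\le x\bar U_x/\bar U\le p$ and $\bar U_t/\bar U=-\rho/n$. Thus $g'/g\ge(2K-1)/\tau$, and so
$$g'\ge Kg/\tau,\qquad E'\ge KE/\tau. \tag{35}$$

The barrier is $W:=g+W_0$. On
$$Q:=\{(x,t):\ 0\le t\le T,\ L(t)\le x\le2x_1\}$$
it satisfies $W\le5\bar U$. With $\sigma:=1/(10C_0)$, we thus have $\sigma W\le U/2$ on $Q$. We claim that
$$|w|\le\sigma W\qquad\text{on }Q. \tag{36}$$
By (33), $|w_0|\le\nu W_0$. Suppose that (36) holds up to a time $t_1$. We shall show that then
$$|w|\le CK^{-1/8}W\qquad\text{on }Q\cap\{t\le t_1\}. \tag{37}$$
If $K$ is so large that $CK^{-1/8}\le\sigma/2$, then (36) follows by continuity. For $x\in[x_1,2x_1]$, estimate (37) is part of (33). Below, $t\le t_1$.

**Step 1: away from the edge.** Let $2L(t)\le R\le x_1$. As $L$ is increasing, Lemma 9 applies. On $I=[R/2,2R]$ and at time $s\le t$,
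$$w^2\le Cg(s)^2+CR^{2p}(s+\vartheta)^{2K}+C\,16^KR^{2p}(\nu R^\varepsilon)^{2K}.$$
We estimate the three contributions to (32) in turn. For the first two, (35) and $\rho\le(s+\vartheta)^{-1}$ give
$$\int_0^t\rho g^2\,ds\le\frac{g(t)^2}{2K},\qquad\int_0^t\rho\,(s+\vartheta)^{2K}ds\le\frac{(t+\vartheta)^{2K}}{2K}.$$
For the third, $\rho\le R^{-\varepsilon}$ and the choice of $\nu$ give
$$16^K(\nu R^\varepsilon)^{2K}\int_0^t\rho\,ds\le\frac1K\,t\,(\nu R^\varepsilon)^{2K-1}\le\frac1K\big(t^{2K}+(\nu R^\varepsilon)^{2K}\big).$$
By (33), the initial term in (32) is at most $C\nu^216^KW_0(R,t)^2$. Altogether,
$$w(R,t)^2+R\int_{3R/4}^{5R/4}w_x(\cdot,t)^2\le\frac CK\,W(R,t)^2. \tag{38}$$

**Step 2: the energy near the edge.** Let $\Phi$ be smooth and non-increasing, with $\Phi=1$ on $(-\infty,6]$ and $\Phi=0$ on $[7,\infty)$. We use $\phi=\Phi(x/L(t))^6$ in (5).

The derivatives of $\phi$ are supported in $[6L,7L]$. On $[5L,7L]$, we have $u\asymp g$ by (36), and $\int_{5L}^{7L}u_x^2\le CE$ by (38) and (6). Since $|\phi_t|\le CK/\tau$,
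$$\int\phi_tu_x^2\le CKE/\tau.$$
For the remaining term in (5), we use Young's inequality. We then apply (15) at scale $L$, with a cut-off $\zeta\le\Phi$ that is supported in $[5,7]$ and equals $\Phi$ on $[6,7]$. This gives
$$\Big|\int J(2\phi_xu_{xx}+\phi_{xx}u_x)\Big|\le\frac12\int\mathbf 1_P\phi u^nu_{xxx}^2+Cg^{n+2}L^{-5},$$
and $g^{n+2}L^{-5}\le E/\tau$. At time $0$, (6) and (33) give $\int\phi u_x^2\le CE(0)$. With (35), we conclude that
$$\int_{\{x<6L(t)\}}u_x(\cdot,t)^2+\int_0^t\!\!\int_{\{x<6L(s)\}}\mathbf 1_Pu^nu_{xxx}^2\le CE(t). \tag{39}$$

**Step 3: the transition layer.** Fix $t$, and write $L$, $g$, $E$ for the values at time $t$. Let $x\in[L,2L]$. Define $t'$ by $L(t')=L/2$, or put $t'=0$ if $L<2L_0$. Then $t-t'\le\tau(t)/K$, and so
$$(t-t')\,g^n\le L^4/K.$$
On $[L,3L]\times[t',t]$, we have $u\asymp U\asymp g$. By (38) at time $t'$, or by (33) if $t'=0$,
$$|w(x,t')|\le CK^{-1/2}g.$$
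Let $J_U$ be the flux of $U$. Since $3L\le6L(s)$ for $s\in[t',t]$, estimates (39) and (6) give
$$\sup_{[t',t]}\int_L^{3L}w_x^2\le CE,\qquad\int_{t'}^t\!\int_L^{3L}(J-J_U)^2\le Cg^nE.$$
Test the equation for $w$ with a mollifier supported in $[x,x+r]$, where $r=K^{-1/4}L$. This yields
$$|w(x,t)-w(x,t')|\le C(rE)^{1/2}+Cr^{-3/2}\big((t-t')\,g^nE\big)^{1/2}\le CK^{-1/8}g.$$
Together with (38), this proves (37), and hence (36).

**Conclusion.** Let $L_0\to0$. By (34), and since $g\le L^\beta$, both $L$ and $E$ tend to zero uniformly on $[0,T]$. From (36) we obtain $|w|\le U/2$ on $(0,2x_1]\times[0,T]$, and in particular $u(0,t)=0$. From (39) we obtain $u_x=0$ on $\{x<0\}$. So $u$ vanishes there. ∎

### 4.3. End of the proofs of Theorems 2 and 3

We return to the unshifted notation for $U$. Let $K$ be as in Proposition 10, and suppose that (7) holds with $\delta:=(K+2)\varepsilon$. Then $\beta+\delta>p+K\varepsilon$. So for sufficiently small $x_1$, the function $w_0:=u_0-x_+^\beta$ satisfies the first condition in (33). Moreover, $u_0>0$ on $(0,3x_1]$.

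*Proof of Theorem 3.* By Theorem 1, $C_0$ and hence $K$ can be chosen independently of $\beta$ near $4/n$. Put $\Lambda:=K+2$, and choose $\beta_n$ so close to $4/n$ that $K\varepsilon<1$ for all $\beta>\beta_n$.

Let $u$ be any strong solution, and take $\vartheta=0$. We have $|w_0|\le\nu W_0$, and $W_0$ is bounded away from zero for $x\in[x_1,2x_1]$. By continuity, the second condition in (33) holds for some $T>0$. Proposition 10 gives (8). ∎

*Proof of Theorem 2.* Let $\chi\in C_c^\infty(-3x_1,3x_1)$ equal $1$ on $[-2x_1,2x_1]$. For small $\vartheta>0$, define
$$u_0^\vartheta:=u_0+\chi\,\big(U(\cdot,\vartheta)-U(\cdot,0)\big).$$
By (6), $u_0^\vartheta\to u_0$ in $H^1$ as $\vartheta\to0$. On $(0,2x_1]$, we have $u_0^\vartheta=U(\cdot,\vartheta)+w_0$ and $|w_0|\le\nu x^p\le\frac12U(\cdot,\vartheta)$. On $[2x_1,3x_1]$, $u_0$ is bounded away from zero. Hence $u_0^\vartheta\ge0$ for small $\vartheta$.

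Let $u^\vartheta$ be strong solutions with these data, constructed as in Section 1.3. They are equicontinuous. So (33) holds for $u^\vartheta-U(\cdot,\cdot+\vartheta)$ with $x_1$ and $T$ independent of $\vartheta$. Since $\vartheta>0$, Proposition 10 applies whatever the size of $\varepsilon$. For $t\le T$, it gives
$$u^\vartheta=0\ \text{ for }x\le0,\qquad|u^\vartheta-U(\cdot,\cdot+\vartheta)|\le\tfrac12U(\cdot,\cdot+\vartheta)\ \text{ for }0<x\le2x_1.$$
Along a sequence $\vartheta\to0$, the $u^\vartheta$ converge locally uniformly to a strong solution with datum $u_0$. This solution satisfies (8). ∎

## Appendix. Elementary inequalities

**Proof of (15).** Put $A_0:=\int_{\operatorname{supp}\zeta}v^2$, and $A_k:=\int\zeta^{2k}(v^{(k)})^2$ for $k=1,2,3$. One integration by parts gives
$$A_k\le(A_{k-1}A_{k+1})^{1/2}+C(A_{k-1}A_k)^{1/2}\qquad(k=1,2).$$
By Young's inequality, $A_k\le\sigma A_{k+1}+C_\sigma A_{k-1}$ for every $\sigma>0$. Insert the inequality for $k=1$, with a sufficiently small $\sigma$, into the one for $k=2$. This gives (15). ∎

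**The iteration in Lemma 5.** Let $y_j\ge0$ satisfy $y_{j+1}\le C2^jy_j^{1+\alpha}$ with $\alpha>0$, and suppose that $Cy_0^\alpha\le2^{-1/\alpha}$. Then $y_j\le2^{-j/\alpha}y_0$ for all $j$, by induction.
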